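\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\gfrak}{\mathfrak g}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\tfrak}{\mathfrak t}
\newcommand{\ufrak}{\mathfrak u}
\newcommand{\nfrak}{\mathfrak n}
\newcommand{\sfrak}{\mathfrak s}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Xtri}{X_{\mathrm{tri}}^{\square}(\bar r)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title[Good pairs and root hyperplanes]{Good pairs, root hyperplanes and the
Grothendieck-Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

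\begin{abstract}
A conjecture of Breuil-Hellmann-Schraen predicts how the closure of one cell
meets another cell in their local model of the trianguline variety. Mowlavi
proved it for the good pairs of Weyl group elements, by reduction to a
consequence of the Beilinson-Bernstein correspondence for Levi subgroups. We
give a short proof of this theorem, for any split reductive group in
characteristic $0$, which uses only the Bruhat decomposition and dimension
theory. The same argument computes the intersection for every pair of cells,
and shows that the conjecture fails for every bad pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected split reductive group $G$ over a field $k$ of characteristic
$0$, with split maximal torus $T$, Borel subgroup $B=TU$, root system $\Phi$ and
Weyl group $W$. The local model of the trianguline variety constructed by
Breuil-Hellmann-Schraen \cite{BHS} is built from a variety $X$ which is a union
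of cells $V_w$ indexed by $w\in W$. Its tangent spaces depend on the way the
closure $X_w$ of $V_w$ meets the other cells, and \cite{BHS} proposes a formula
for $X_w\cap V_{w'}$. The main theorem of Mowlavi \cite{Mow} is that this
formula holds when $(w',w)$ is a ``good pair''. Our purpose is to give an
elementary proof of that theorem.

\subsubsection*{Good pairs}

Write $\preceq$ for the Bruhat order. By a \emph{chain} from $w'$ to $w$ we mean
a sequence
\begin{equation} \label{eqChain}
 w'=y_0\prec y_1\prec\dots\prec y_r=w ,\qquad y_i=s_{\alpha_i}y_{i-1},
\end{equation}
where $r\geq0$ and $\alpha_1,\dots,\alpha_r$ are positive roots, not necessarily
simple. We call these the \emph{roots of the chain}. A chain exists exactly when
$w'\preceq w$. Let $E$ be the $\Q$-span of $\Phi$, and for $v\in W$ put
\[
 E_v=(v-1)E,\qquad \Phi_v=\Phi\cap E_v,\qquad d_v=\dim_\Q E_v .
\]
None of these changes when $v$ is replaced by $v^{-1}$.

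\begin{dfn}[{\cite[\S2.3]{Mow}}] \label{dfnGood}
A pair $(w',w)$ with $w'\preceq w$ is \emph{good} if some chain from $w'$ to $w$
has all its roots in $\Phi_{ww'^{-1}}$. It is \emph{bad} if there is no such
chain.
\end{dfn}

\subsubsection*{The conjecture for good pairs}

Denote Lie algebras by gothic letters, and consider
\[
 X=\{(gB,\psi)\in G/B\times\bfrak \mid \Ad(g^{-1})\psi\in\bfrak\},
\]
the inverse image of $\bfrak$ in Grothendieck's simultaneous resolution of
$\gfrak$. Let $q\colon X\to\bfrak$ be the second projection, $V_w$ the part of
$X$ above $BwB/B$, and $X_w$ the Zariski closure of $V_w$. (In \cite{Mow} these
three varieties carry a tilde.) Conjecture 2.3.7 of \cite{BHS} amounts to the
equality
\begin{equation} \label{eqConj}
 X_w\cap V_{w'}=V_{w'}\cap q^{-1}\big(\tfrak^{ww'^{-1}}+\ufrak\big)
\end{equation}
for $w'\preceq w$, where $\tfrak^v$ is the fixed space of $v\in W$; see Remark
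\ref{remBHS}.

\begin{thm}[Mowlavi; Theorem \ref{thmMain} below] \label{thmIntro}
If $(w',w)$ is a good pair, then $V_{w'}\cap q^{-1}(t+\ufrak)\subseteq X_w$ for
every $t\in\tfrak^{ww'^{-1}}$, and \eqref{eqConj} holds.
\end{thm}

This is \cite[Theorem 4.1]{Mow}. It determines the dimension of the tangent
space of the trianguline variety at the corresponding crystalline points; we
include the deduction in \S\ref{ssecTangent}. That dimension formula is also
obtained in \cite{Mow2}, under a modularity conjecture, by an arithmetic method
which works with good pairs in the form of Definition \ref{dfnGood}.

The proof in \cite{Mow}, which is the only earlier proof of Theorem
\ref{thmIntro} that we know of, starts from the case $t=0$. That case is taken
from \cite[\S2.4]{BHS}, where it is derived from the Beilinson-Bernstein
correspondence and a result of Ginsburg. It is applied to a Levi subgroup and
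then carried over to $G$, by means of a criterion for good pairs in terms of
parabolic cosets, an analysis of the adjoint action of unipotent radicals, and
the Jordan decomposition.

We use none of these ingredients, and the case $t=0$ is proved along with the
others. For a root $\alpha$, let $H_\alpha\subset\tfrak$ be the kernel of its
differential. We show that
\begin{equation} \label{eqKeyIntro}
 X_y\cap q^{-1}(H_\alpha+\ufrak)\subseteq X_{s_\alpha y}
 \qquad\text{whenever } y\prec s_\alpha y .
\end{equation}
As the left-hand side involves the closure $X_y$ and not just the cell $V_y$,
this inclusion can be iterated along a chain, and Theorem \ref{thmIntro}
follows. To prove \eqref{eqKeyIntro}, we first see by counting dimensions that a
prime divisor of $X_w$ which misses $V_w$ lies above a hyperplane $H_\beta$ with
$s_\beta w\prec w$. We then use this twice. In $X_y$, it shows that the
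left-hand side of \eqref{eqKeyIntro} is irreducible. In $X_{s_\alpha y}$, it
identifies the same variety with a component of the complement of the open cell.

The dimension count itself is not new. Breuil-Hellmann-Schraen examine the
boundary divisors of $X_w$ in this way when proving that $X_w$ is normal
\cite[Theorem 2.3.6]{BHS}. A related count, for a simple reflection, is used by
Bezrukavnikov-Riche \cite[\S2.9]{BR} to prove that a certain fibre product is
irreducible. What we add is the observation that it gives \eqref{eqKeyIntro} for
an arbitrary root, and that nothing more is needed.

\subsubsection*{Bad pairs}

The method also gives a converse, which plays no part in the proof of Theorem
\ref{thmIntro}.

\begin{thm}[Theorem \ref{thmAll}, Corollary \ref{corBad}]
Let $w,w'\in W$ and $t\in\tfrak$. The variety $V_{w'}\cap q^{-1}(t+\ufrak)$ is
contained in $X_w$ if there is a chain \eqref{eqChain} with
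$t\in H_{\alpha_i}$ for all $i$, and is disjoint from $X_w$ otherwise. In
particular, \eqref{eqConj} is false for every bad pair.
\end{thm}

An infinite family of counter-examples to \eqref{eqConj} in the groups
$\mathrm{GL}_n$ is found in \cite[\S5]{Mow} with Pl\"ucker coordinates. Whether
all bad pairs are counter-examples is left open there.

\subsubsection*{Notation}

Subvarieties, intersections and inverse images are given their reduced
structure. Their formation, like that of Zariski closures, commutes with passing
to an algebraic closure of $k$, and inclusions can be tested there. We therefore
assume that $k$ is algebraically closed, and argue with closed points.

We write $\Phi_+$ for the set of positive roots, $U_\alpha$ for the root
subgroup of $\alpha$, $\lg$ for the length function on $W$, and $\dot w$ for a
lift of $w\in W$ to $N_G(T)$. We set $N=\dim\bfrak$. The image of
$\psi\in\bfrak$ in $\bfrak/\ufrak=\tfrak$ is written $\overline\psi$, and
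$\kappa\colon X\to\tfrak$ is the morphism $(gB,\psi)\mapsto\overline\psi$. For
$Z\subseteq X$ and $\sfrak\subseteq\tfrak$ we put
\[
 Z(\sfrak)=Z\cap\kappa^{-1}(\sfrak)=Z\cap q^{-1}(\sfrak+\ufrak),
\]
and we abbreviate $Z(\{t\})$ to $Z(t)$.

\section{Preliminaries on the cell decomposition}

This section gathers the standard facts about $W$ and the cells $V_w$ on which
the proof rests.

\subsection{Fixed spaces and root hyperplanes}

Since $k$ has characteristic $0$, the representation $\tfrak$ of $W$ is obtained
by extension of scalars from the reflection representation $X_*(T)\otimes\Q$.
Hence (see \cite[\S1.12, \S1.14]{Hum}):
\begin{itemize}
\item[(W)] The $H_\alpha=\tfrak^{s_\alpha}$, for $\alpha\in\Phi_+$, are pairwise
distinct hyperplanes. If $v\neq1$ and $\codim\tfrak^v\leq1$, then $v=s_\alpha$
for some $\alpha\in\Phi_+$.
\end{itemize}

\begin{lem} \label{lemRoots}
For $v\in W$ we have $\Phi_v=\{\alpha\in\Phi\mid\tfrak^v\subseteq H_\alpha\}$
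and $d_v=\codim\tfrak^v$.
\end{lem}

\begin{proof}
The annihilator of $\tfrak^v$ in $\tfrak^*=X^*(T)\otimes k$ is $(v-1)\tfrak^*$.
This space is $E_v\otimes_\Q k$, because $X^*(T)\otimes\Q$ is the sum of $E$ and
of the $W$-invariants. Finally, a root lies in $E_v\otimes_\Q k$ if and only if
it lies in $E_v$.
\end{proof}

\subsection{Coordinates on the cells}

For $w\in W$, let $U_w=U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to
$U$, and let $\nfrak_w=\ufrak\cap\Ad(\dot w)\ufrak$. We use the Bruhat
decomposition in the following form (see \cite[Chapter 8]{Spr}).
\begin{itemize}
\item[(B1)] The variety $U_w$ is an affine space of dimension
$\lg(w)=\dim\ufrak-\dim\nfrak_w$, and $u\mapsto uwB$ is an isomorphism from
$U_w$ onto $BwB/B$. The closure of $BwB/B$ is the union of the $ByB/B$ with
$y\preceq w$.
\item[(B2)] If $\alpha\in\Phi_+$ and $s_\alpha w\prec w$, then the point
$s_\alpha wB$ lies in the closure of $U_\alpha wB/B$.
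\end{itemize}
Here (B2) is a statement in rank one. The orbit of $wB$ under
$\langle U_\alpha,U_{-\alpha}\rangle$ is a projective line containing
$s_\alpha wB$. As $w^{-1}(\alpha)<0$, the group $U_\alpha$ does not fix $wB$, so
$U_\alpha wB/B$ is dense in this line.

The next lemma is essentially \cite[Proposition 2.2.1, Lemma 2.3.4]{BHS}. We
include its proof.

\begin{lem} \label{lemCells}
Let $w\in W$.
\begin{enumerate}
\item For any linear subspace $\sfrak\subseteq\tfrak$, the variety $V_w(\sfrak)$
is an affine space of dimension $N-\codim\sfrak$, and
$\kappa(V_w(\sfrak))=\sfrak$. In particular, $X_w$ is irreducible of dimension
$N$, and $V_w$ is an affine open subset of $X_w$.
\item We have $X_w\subseteq\coprod_{y\preceq w}V_y(\tfrak^{wy^{-1}})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in U_w$, the pair $(uwB,\psi)$ is in $X$ if and only if
$\Ad(u^{-1})\psi$ is in $\bfrak\cap\Ad(\dot w)\bfrak=\tfrak\oplus\nfrak_w$. By
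(B1) we get an isomorphism
\begin{equation} \label{eqCoord}
 U_w\times\tfrak\times\nfrak_w\xrightarrow{\ \sim\ }V_w,\qquad
 (u,t,n)\longmapsto\big(uwB,\Ad(u)(t+n)\big).
\end{equation}
As $B$ acts trivially on $\bfrak/\ufrak$, it turns $\kappa$ into the projection
$(u,t,n)\mapsto t$. This proves (1); note that $V_w$ is locally closed, hence
open in its closure.

For (2), consider the morphism $\kappa'\colon X\to\tfrak$ given by
$(gB,\psi)\mapsto\overline{\Ad(g^{-1})\psi}$. In the coordinates \eqref{eqCoord}
it is $(u,t,n)\mapsto w^{-1}(t)$. Thus $\kappa=w\circ\kappa'$ on $V_w$, and by
density
\begin{equation} \label{eqKappa}
 \kappa=w\circ\kappa'\quad\text{on }X_w .
\end{equation}
Let $z\in X_w\cap V_y$. Then $y\preceq w$ by (B1), and
$\kappa(z)=w(\kappa'(z))=wy^{-1}(\kappa(z))$.
\end{proof}

\begin{rem} \label{remBHS}
The variety used in \cite{BHS} consists of the triples $(g_1B,g_2B,\psi)$ with
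$\psi\in\Ad(g_1)\bfrak\cap\Ad(g_2)\bfrak$. It is identified with $G\times^BX$ by
\[
 \big(g_1,(g_2B,\psi)\big)\longmapsto\big(g_1B,g_1g_2B,\Ad(g_1)\psi\big),
\]
and is thus a Zariski-locally trivial bundle over $G/B$ with fibre $X$. Its
cells are the $G\times^BV_w$, their closures are the $G\times^BX_w$, and the map
$\kappa_1$ of \cite{BHS} is induced by $\kappa$. Applying $G\times^B(-)$
therefore turns \eqref{eqConj} into the equivalent statement
\cite[Conjecture 2.3.7]{BHS}.
\end{rem}

\section{The conjecture for good pairs}

We prove Theorem \ref{thmIntro}, in the following form, and then compute tangent
spaces.

\begin{thm} \label{thmMain}
If $(w',w)$ is a good pair, then $X_w\cap V_{w'}=V_{w'}(\tfrak^{ww'^{-1}})$.
\end{thm}

\subsection{Proof of Theorem \ref{thmMain}}

We need two textbook facts about an irreducible variety $Z$.
\begin{itemize}
\item[(D1)] Every irreducible component of the zero locus of a non-zero regular
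function on $Z$ has codimension $1$ (Krull's principal ideal theorem).
\item[(D2)] Every irreducible component of the complement of a non-empty affine
open subset of $Z$ has codimension $1$ (\cite[Corollaire 21.12.7]{EGA}).
\end{itemize}

\subsubsection*{Step 1}

We find the possible divisors in the boundary of a cell.

\begin{lem} \label{lemDivisor}
Let $D\subseteq X_w\setminus V_w$ be closed and irreducible of dimension $N-1$.
Then there is $\beta\in\Phi_+$ such that
\[
 s_\beta w\prec w,\qquad D=\overline{V_{s_\beta w}(H_\beta)},\qquad
 \kappa(D)=H_\beta .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lemCells}(2) and irreducibility, $D$ lies in the closure of
$V_y(\tfrak^{wy^{-1}})$ for some $y\prec w$. By Lemma \ref{lemCells}(1), this
closure is irreducible of dimension $N-\codim\tfrak^{wy^{-1}}$. Hence
$\codim\tfrak^{wy^{-1}}\leq1$, and (W) gives $wy^{-1}=s_\beta$ for some
$\beta\in\Phi_+$. The closure then has dimension $N-1$, so it equals $D$. The
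last equality holds because $\kappa(V_y(H_\beta))=H_\beta$ is closed.
\end{proof}

\subsubsection*{Step 2}

We apply Lemma \ref{lemDivisor} to the smaller of two elements which differ by a
reflection.

\begin{lem} \label{lemLower}
If $\alpha\in\Phi_+$ and $y\prec s_\alpha y$, then $V_y(H_\alpha)$ is dense in
$X_y(H_\alpha)$.
\end{lem}

\begin{proof}
Let $D$ be an irreducible component of $X_y(H_\alpha)$. It has dimension $N-1$,
by (D1) for the non-zero function $\mathrm d\alpha\circ\kappa$ on $X_y$. Suppose
that $D$ misses $V_y$. Lemma \ref{lemDivisor} gives $\beta\in\Phi_+$ with
$s_\beta y\prec y$ and $H_\beta=\kappa(D)\subseteq H_\alpha$. Then
$\beta=\alpha$, which contradicts $y\prec s_\alpha y$. So the open subset
$D\cap V_y$ of $D$ is non-empty, and hence dense in $D$.
\end{proof}

\subsubsection*{Step 3}

We now apply it to the larger one.

\begin{lem} \label{lemUpper}
If $\alpha\in\Phi_+$ and $y\prec s_\alpha y$, then
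$V_y(H_\alpha)\subseteq X_{s_\alpha y}$.
\end{lem}

\begin{proof}
Put $w=s_\alpha y$, and choose $t\in H_\alpha$ lying on no other root
hyperplane. The group $U_\alpha$ fixes $t$, so $(uwB,t)\in V_w$ for all
$u\in U_\alpha$. By (B2), the point $(yB,t)$ belongs to $X_w\setminus V_w$. Let
$D$ be an irreducible component of $X_w\setminus V_w$ through this point. Since
$V_w$ is affine, (D2) gives $\dim D=N-1$. By Lemma \ref{lemDivisor}, there is
$\beta\in\Phi_+$ with $D=\overline{V_{s_\beta w}(H_\beta)}$ and
$t\in\kappa(D)=H_\beta$. The choice of $t$ forces $\beta=\alpha$, so that
$V_y(H_\alpha)\subseteq D\subseteq X_w$.
\end{proof}

\subsubsection*{Step 4}

As $X_{s_\alpha y}$ is closed, Lemmas \ref{lemLower} and \ref{lemUpper} give
$X_y(H_\alpha)\subseteq X_{s_\alpha y}$ whenever $y\prec s_\alpha y$. This is
\eqref{eqKeyIntro}. Therefore, for any chain \eqref{eqChain} and any
$t\in\tfrak$ lying on all the $H_{\alpha_i}$, we have
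\begin{equation} \label{eqIterate}
 V_{w'}(t)\subseteq X_{y_0}(t)\subseteq X_{y_1}(t)\subseteq\dots
 \subseteq X_{y_r}(t)\subseteq X_w .
\end{equation}
If $(w',w)$ is good, take a chain whose roots are in $\Phi_{ww'^{-1}}$. By Lemma
\ref{lemRoots}, \eqref{eqIterate} applies to every $t\in\tfrak^{ww'^{-1}}$. Thus
$V_{w'}(\tfrak^{ww'^{-1}})\subseteq X_w\cap V_{w'}$. The opposite inclusion is
Lemma \ref{lemCells}(2), and Theorem \ref{thmMain} is proved. \qed

\subsection{Consequences for tangent spaces} \label{ssecTangent}

For completeness we deduce the formula for the tangent space of the trianguline
variety. This deduction follows \cite[\S2.5, \S4.1]{BHS} and \cite[\S3]{Mow}. We
write $S_w$ for the Schubert variety $\overline{BwB/B}$.

\begin{prop} \label{propTangent}
Let $(w',w)$ be a good pair and let $z=(w'B,0)$. Inside
$T_{G/B,w'B}\oplus\bfrak$, we have
\[
 T_{X_w,z}=T_{S_w,w'B}\oplus\big(\tfrak^{ww'^{-1}}\oplus\nfrak_{w'}\big).
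\]
Hence $\dim T_{X_w,z}-\dim X_w=\dim T_{S_w,w'B}-d_{ww'^{-1}}-\lg(w')$.
\end{prop}

\begin{proof}
The variety $X_w$ contains $S_w\times\{0\}$, and by Theorem \ref{thmMain} it
contains $\{w'B\}\times(\tfrak^{ww'^{-1}}\oplus\nfrak_{w'})$. This gives the
inclusion $\supseteq$.

Conversely, a tangent vector at $z$ is a point $(gB,\varepsilon\psi)$ of $X_w$
over $k[\varepsilon]/(\varepsilon^2)$, where $g$ lifts $\dot w'$ and
$\psi\in\bfrak$. Its first component is tangent to $S_w$, since $X_w$ is reduced
and projects into $S_w$. We have
$\Ad(g^{-1})(\varepsilon\psi)=\varepsilon\Ad(\dot w')^{-1}\psi$. The condition
defining $X$ thus gives $\psi\in\tfrak\oplus\nfrak_{w'}$, and the equality of
morphisms \eqref{eqKappa} gives $\overline\psi=ww'^{-1}(\overline\psi)$. This
proves $\subseteq$. The dimension formula follows from Lemma \ref{lemRoots} and
(B1).
\end{proof}

Now let $K$ be a finite extension of $\Q_p$, let $\bar r$ be a continuous
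$n$-dimensional mod $p$ representation of its absolute Galois group, and take
for $G$ a product of $[K:\Q_p]$ copies of $\mathrm{GL}_n$. Let $x$ be a
crystalline generic point of the trianguline variety $\Xtri$, with regular
Hodge-Tate weights, and let $w_x\preceq w$ be the elements of $W$ attached to
$x$ in \cite[\S4.1]{BHS}. The local model theorem \cite[Theorem 1.6]{BHS} states
that, up to formally smooth morphisms, the completion of $\Xtri$ at $x$ is
isomorphic to the completion of $G\times^BX_w$ at a point $x_{\mathrm{pdR}}$. In
the description of Remark \ref{remBHS}, this point consists of two flags in
relative position $w_x$ and of a nilpotent element $\psi$, which is $0$ because
$x$ is crystalline.

\begin{cor}[Mowlavi]
If $(w_x,w)$ is a good pair, then
\[
 \dim T_{\Xtri,x}=\dim\Xtri-d_{ww_x^{-1}}+\dim T_{S_w,w_xB}-\lg(w_x).
\]
\end{cor}

\begin{proof}
The difference between the dimension of the tangent space and the local
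dimension is unchanged by formally smooth morphisms and by extension of scalars,
and $\Xtri$ is equidimensional. The point $x_{\mathrm{pdR}}$ is a $G$-translate
of $(1,(w_xB,0))$, and $G\times^BX_w$ is locally the product of $X_w$ with a
smooth variety. So this difference is the same for $\Xtri$ at $x$ as for $X_w$
at $(w_xB,0)$, where Proposition \ref{propTangent} computes it.
\end{proof}

\section{The intersection for an arbitrary pair}

We show that the inclusions \eqref{eqIterate} account for all the points of
$X_w$. For a chain $c$ with roots $\alpha_1,\dots,\alpha_r$, put
$\tfrak_c=H_{\alpha_1}\cap\dots\cap H_{\alpha_r}$, with $\tfrak_c=\tfrak$ if
$r=0$. Let $\rk(c)=\codim\tfrak_c$, which is the dimension of the span of the
$\alpha_i$.

\begin{thm} \label{thmAll}
For all $w,w'\in W$, we have
\[
 X_w\cap V_{w'}=\bigcup_cV_{w'}(\tfrak_c),
\]
where $c$ runs through the finite set of chains from $w'$ to $w$.
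\end{thm}

\begin{proof}
The inclusion $\supseteq$ is \eqref{eqIterate}. We prove $\subseteq$ by
induction on $\lg(w)$. Let $z\in X_w\cap V_{w'}$. If $w'=w$, take the chain with
$r=0$. Otherwise $z$ lies on an irreducible component of $X_w\setminus V_w$. By
(D2) and Lemma \ref{lemDivisor}, there is $\beta\in\Phi_+$ such that
$s_\beta w\prec w$, $z\in X_{s_\beta w}$ and $\kappa(z)\in H_\beta$. By
induction, $\kappa(z)\in\tfrak_{c'}$ for some chain $c'$ from $w'$ to
$s_\beta w$. Appending $w$ to $c'$ gives a chain $c$ with
$\kappa(z)\in\tfrak_{c'}\cap H_\beta=\tfrak_c$.
\end{proof}

\begin{cor} \label{corBad}
Let $w'\preceq w$. Then
\[
 \dim V_{w'}(\tfrak^{ww'^{-1}})-\dim(X_w\cap V_{w'})
 =\min_c\rk(c)-d_{ww'^{-1}},
\]
where $c$ runs through the chains from $w'$ to $w$. If $(w',w)$ is bad, this
integer is positive, so that \eqref{eqConj} is false.
\end{cor}

\begin{proof}
The formula follows from Theorem \ref{thmAll} and Lemmas \ref{lemRoots} and
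\ref{lemCells}(1). For any chain $c$ from $w'$ to $w$ we have
$ww'^{-1}=s_{\alpha_r}\cdots s_{\alpha_1}$, hence
$\tfrak_c\subseteq\tfrak^{ww'^{-1}}$. By Lemma \ref{lemRoots}, equality would
put all the $\alpha_i$ in $\Phi_{ww'^{-1}}$. For a bad pair the inclusion is
therefore strict, that is, $\rk(c)>d_{ww'^{-1}}$ for every $c$.
\end{proof}

\begin{ex}
Take $G=\mathrm{GL}_4$, $w'=[1324]$ and $w=[4231]$, so that
$ww'^{-1}=(1\,4)(2\,3)$. A chain with roots in $\Phi_{ww'^{-1}}$ would have
$y_1=(2\,3)w'=[1234]$ or $y_1=(1\,4)w'=[4321]$. Neither lies between $w'$ and
$w$, so the pair is bad. Each $\tfrak_c$ is then a proper subspace of the plane
$\tfrak^{ww'^{-1}}$, and it contains the line $\mathfrak z$ of scalar matrices.
Hence $X_w\cap V_{w'}=V_{w'}(\mathfrak z)$. The inclusion $\subseteq$ here is
the smallest counter-example of \cite[\S5.3]{Mow}.
\end{ex}

\end{document}
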